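\documentclass[a4paper,12pt]{article}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Be}{Be}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}

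\begin{document}
\title{Orthogonal Determinants and Cyclotomic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\chi$ be an irreducible orthogonal character of even degree of a finite group $G$. We show that $\sqrt{\det(\chi)}$ lies in a cyclotomic field unless $G$ has a composition factor that is sporadic, $E_8(q)$ with $q$ not a square, or $E_7(q)$ with $q$ an odd power of $2$. Every group in these two families is a genuine exception. This gives a version of Brauer's splitting field theorem for orthogonal matrices, and proves a conjecture by David Craven for all finite groups without sporadic composition factors.
\end{abstract}

\section{Introduction}
Let $G$ be a finite group, and let $\Irr^+(G)$ be the set of its irreducible characters of even degree and Frobenius--Schur indicator $+1$. For $\chi\in\Irr^+(G)$ with character field $K$, the Gram determinant of an invariant symmetric form defines a class $\det(\chi)\in K^\times/(K^\times)^2$, the \textit{orthogonal determinant} of $\chi$ \cite{Ne1}. It decides whether the reduction of $\chi$ modulo a prime not dividing $2|G|$ lies in an orthogonal group of plus or of minus type \cite{NP}.

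Tables of subgroups of classical groups record such types by congruences on the characteristic. By class field theory, this is possible exactly when $K(\sqrt{\det(\chi)})$ is abelian over $\Q$. Following Craven \cite{Cr2}, we then call $\chi$ \textit{root cyclotomic}. Craven found that the characters of degree $56$ of the Janko group $J_1$ are not root cyclotomic. Motivated by Ennola duality, he conjectured that no such example has degree $\equiv2\pmod 4$.

The same property arises from Brauer's theorem on splitting fields. Every real representation of $G$ can be written over a real cyclotomic field, as shown by Pasechnik and independently by Guralnick and Navarro, see \cite{Pa}. If the matrices are required to be orthogonal, the square root of $\det(\chi)$ has to be cyclotomic.

Orthogonal determinants have been calculated for many groups in the Atlas \cite{BNP}, for $\SL_2(q)$, $\SL_3(q)$ and $\mathrm{SU}_3(q)$ \cite{BN,HN}, and by Hoyer for $\GL_n(q)$ with $q$ odd \cite{Ho}; see also \cite{HoT}. In this paper we study them modulo cyclotomic squares for all finite groups. Let $\mathcal X$ consist of the sporadic simple groups and the groups
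\[ E_8(q)\ \ (q\text{ not a square}),\qquad E_7(q)\ \ (q\text{ an odd power of }2).\]
Using the classification of finite simple groups, we prove the following.
\begin{enumerate}
\item If $G$ has no composition factor in $\mathcal X$, then every $\chi\in\Irr^+(G)$ is root cyclotomic, and every real representation of $G$ can be written by orthogonal matrices over a real cyclotomic field (Theorems \ref{main} and \ref{brauer}).
\item Both conclusions fail for every group $E_7(q)$ and $E_8(q)$ in $\mathcal X$. No finite extension of $\Q^{\mathrm{ab}}$ contains the square roots of all orthogonal determinants (Theorem \ref{exceptions} and Corollary \ref{infinite}).
\item Craven's conjecture holds for all groups without sporadic composition factors. It holds for all finite groups if it holds for the sporadic simple groups (Theorem \ref{craven}).
\end{enumerate}
We do not decide which sporadic groups are exceptions, so Craven's conjecture remains open for finitely many characters.

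The proof starts with a reduction to simple groups. For groups of Lie type in odd characteristic we restrict to a Borel subgroup and pass to a Hecke algebra, which is the method of \cite{HN,Ho,HoT}. Characteristic $2$ needs a different argument. There we identify the determinant with the torsion of the Deligne--Lusztig duality complex and show that this torsion is rational outside types $E_7$ and $E_8$. The groups $\Sp_{2n}(2)$ contribute a further factor, which we evaluate with the Weil representation. The exceptions are detected on Brauer trees, as was done for $J_1$ in \cite{NP}.

\section{Orthogonal determinants over $\Q^{\mathrm{ab}}$}
Throughout, $k=\Q^{\mathrm{ab}}\subseteq\mathbb C$ is the union of all cyclotomic fields. It is a splitting field for every finite group, and every rational number is a square in $k$.

A \textit{quadratic space} is a finite-dimensional $k$-space $V$ with a non-degenerate symmetric bilinear form. We write $\delta(V)\in k^\times/(k^\times)^2$ for its determinant. Hyperbolic spaces have $\delta=1$, and
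\[ \delta(V\perp V')=\delta(V)\delta(V'),\qquad \delta(V\otimes V')=\delta(V)^{\dim V'}\delta(V')^{\dim V}.\]
We write $V\approx V'$ if the spaces become isometric after rescaling orthogonal summands by non-zero rational numbers. This does not change $\delta$.

A module over an algebra with involution $\dagger$ is \textit{orthogonal} if it is a quadratic space on which $\dagger$ gives the adjoint. Group algebras carry the involution $g^\dagger=g^{-1}$. If $V$ affords $\chi\in\Irr^+(G)$, we put $\delta(\chi):=\delta(V)$. This is the image of $\det(\chi)$, so $\chi$ is root cyclotomic if and only if $\delta(\chi)=1$.

\begin{lemma}\label{isotypic}
Let $V$ be a quadratic space and $A\subseteq\End(V)$ a split semisimple subalgebra closed under adjoints. Then $V$ is the orthogonal sum of a hyperbolic space and of the isotypic components of the orthogonal simple $A$-modules $W$. Each such component is a tensor product $W\otimes M$ of quadratic spaces.
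\end{lemma}
\begin{proof}
Two isotypic components are perpendicular unless they are dual. Those that are not self-dual form hyperbolic pairs. On a self-dual component $W\otimes M$, the form is a tensor product by Schur's lemma. If the form on $W$ is alternating, so is the form on $M$, and the product is hyperbolic.
\end{proof}

\begin{lemma}\label{smallfield}
Let $A$ be a finite-dimensional $\Q$-algebra with involution and $V$ an absolutely simple orthogonal $k\otimes A$-module of even dimension. Let $K$ be the field generated by the traces of the elements of $A$ on $V$. Then $\delta(V)=1$ in each of the following cases.
\begin{enumerate}
\item $K=\Q$.
\item $[K:\Q]=2$, and the Galois conjugate of $V$ is the twist of $V$ by an automorphism of $A$ commuting with $\dagger$.
\end{enumerate}
\end{lemma}
\begin{proof}
The image of $A$ in $\End(V)$ is a central simple $K$-algebra with an orthogonal involution. By \cite[\S7]{KMRT}, see also \cite{Ne1}, some $h\in A$ with $h^\dagger=-h$ is invertible on $V$. Moreover $d=\det(h\mid V)$ lies in $K$, represents $\delta(V)$, and is independent of $h$ modulo $(K^\times)^2$. This proves (i). In case (ii), the conjugate of $d$ is the determinant of another skew element, so it lies in $d(K^\times)^2$. Hence $K(\sqrt d)$ is Galois over $\Q$ of degree at most $4$, and therefore abelian.
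\end{proof}

\begin{lemma}\label{clifford}
Let $V$ and $A$ be as in Lemma \ref{isotypic}, with $\dim V$ even and $\delta(V)\ne1$. Let a finite group $X$ act on $V$ by isometries normalizing $A$, and assume that $V$ is simple under $A$ and $X$ together. Let $W\otimes M$ be an isotypic component for $A$, with stabilizer $X_1$. Then $W$ is orthogonal, $[X:X_1]$ is odd, and one of the following holds.
\begin{enumerate}
\item $\dim W$ is even, $\dim M$ is odd, and $\delta(V)=\delta(W)$.
\item $\dim W$ is odd, $M$ is a simple orthogonal $kX_1$-module of even dimension, and $\delta(V)=\delta(M)$. Elements of $X_1$ that act on $V$ as elements of $A$ act on $M$ as $\pm1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $X$ permutes the isotypic components transitively. As $V$ is not hyperbolic, $W$ is orthogonal and $\delta(V)=\delta(W\otimes M)^{[X:X_1]}$. So the index is odd and $\dim(W\otimes M)$ is even. This gives all assertions on dimensions and determinants.

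Let $\dim W$ be odd. Each $x\in X_1$ acts on $W\otimes M$ as $a_x\otimes b_x$, where $a_x$ is a similitude. In odd dimension, a similitude has a unique scalar multiple in $\SO(W)$. Choose $a_x\in\SO(W)$. Then $x\mapsto b_x$ is a homomorphism to $\mathrm O(M)$, and $M$ is simple because $V$ is. If $x$ acts as an element of $A$, then $b_x$ is a scalar isometry.
\end{proof}

\section{Orthogonal determinants of finite groups}
Over $k$, Clifford theory leads all the way down to simple groups, and not even their covering groups remain. For a reduction of a similar kind for solvable groups, see \cite{Ne2}.

\begin{proposition}\label{reduction}
Let $\chi\in\Irr^+(G)$ with $\delta(\chi)\ne1$. There are a non-abelian simple group $S$ and $\psi\in\Irr^+(S)$ such that $\delta(\psi)=\delta(\chi)$ and $\chi(1)/\psi(1)$ is an odd integer. The group $S$ is obtained from $G$ by repeatedly passing to normal subgroups, subgroups of odd index and quotients.
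\end{proposition}
\begin{proof}
We use induction on $|G|$ and may assume that the module $V$ affording $\chi$ is faithful. Let $N$ be a proper normal subgroup, and apply Lemma \ref{clifford} to $X=G$ and the image of $kN$. In case (i) we pass to $N$. In case (ii) we pass to the image of $X_1$ in $\mathrm O(M)$. This is smaller than $G$ unless $N$ is central of order at most $2$.

So assume that every proper normal subgroup is central of order at most $2$, and that one of them, $N$, is non-trivial. Then $G/N$ is simple. It is not cyclic, since $G$ is not abelian. Hence $G$ is not solvable, and so $G'=G$. Let $P$ be a Sylow $2$-subgroup. By transfer, $N\le P\cap G'\cap Z(G)\le P'$. The generator of $N$ acts on $V$ as $-1$, so all constituents of $V|_P$ have even dimension. By induction, the orthogonal ones have $\delta=1$. Lemma \ref{isotypic} now gives $\delta(V)=1$, a contradiction.
\end{proof}

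\begin{corollary}\label{solvable}
If $G$ is solvable, then $\delta(\chi)=1$ for all $\chi\in\Irr^+(G)$. If $P$ is a $2$-group and $Y$ is an orthogonal $kP$-module, then $\delta(Y)=\delta(Y^{P'})$.
\end{corollary}

\begin{lemma}\label{oddindex}
Let $H\le G$ have odd index. If $G$ has no composition factor in $\mathcal X$, then neither has $H$. The same holds with the set of sporadic groups in place of $\mathcal X$.
\end{lemma}
\begin{proof}
The group $H$ meets every subnormal subgroup of $G$ in a subgroup of odd index. By induction we may therefore assume that $G$ is simple and not sporadic, and that $H$ is maximal. These subgroups are listed in \cite{LS,Ka}, from which we need the following.

If $G$ is alternating, the non-abelian composition factors of $H$ are alternating or $\SL_3(2)$. If $G$ is of Lie type in characteristic $2$, then $H$ is parabolic. A proper Levi subgroup has no factor of type $E_8$, and it has a factor $E_7(q)$ only for $G=E_8(q)$. If $G$ is of Lie type in odd characteristic, the non-abelian composition factors of $H$ are alternating, classical, or of Lie type in odd characteristic. A factor $E_8(q_0)$ occurs only for $G=E_8(q_0^r)$ with $r$ odd. Both statements follow.
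\end{proof}

\begin{lemma}\label{easy}
Let $S$ be an alternating group, $\Sp_6(2)$, $F_4(2)$ or ${}^2F_4(2)'$. Then $\delta(\psi)=1$ for all $\psi\in\Irr^+(S)$.
\end{lemma}
\begin{proof}
We apply Lemma \ref{smallfield}. An irrational irreducible character of $\mathfrak A_n$ has a quadratic field, and its Galois conjugate is its $\mathfrak S_n$-conjugate. By \cite{Atlas}, the real characters of even degree of $\Sp_6(2)$ and $F_4(2)$ are rational. The irrational ones of ${}^2F_4(2)'$ have quadratic fields, and the outer automorphism interchanges each with its conjugate.
\end{proof}

\section{Orthogonal determinants of Iwahori--Hecke algebras}
Let $G=\mathbf G^F$ be a finite group of Lie type in characteristic $p$, with $\mathbf G$ a simple algebraic group. Let $B=TU$ be a Borel subgroup and $W$ the Weyl group of the $BN$-pair, with simple roots $\Delta$. For $J\subseteq\Delta$ we have the standard parabolic subgroup $P_J=L_JU_J$. We write $R_I^J$ for Harish-Chandra induction from $L_I$ to $L_J$, and $R_I:=R_I^\Delta$. We use three known results.

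\begin{enumerate}[label=(H\arabic*)]
\item (See \cite{HL} and \cite[Theorem 8.6]{Lu}.) Let $\mathbf G$ have connected centre and let $\sigma$ be a simple cuspidal $kL_I$-module. Then $\End_G(R_I\sigma)$ is the Iwahori--Hecke algebra of the relative Weyl group $W(\sigma)$, with positive rational parameters. Its basis elements $T_w$ are multiples of the standard intertwining operators. For the Suzuki and Ree groups this is elementary: there $|W(\sigma)|\le2$, except for the trivial character of $T$ in ${}^2F_4(q)$.

\item (See \cite{HK,HL}.) Let $\mathbf G$ be simply connected, $\theta\in\Irr(T)$, and $e_\theta\in kB$ the corresponding idempotent. The algebra $e_\theta kGe_\theta$ has a basis of units $a_w=e_\theta\dot we_\theta$, $w\in W(\theta)$. We have $W(\theta)=W_0\rtimes C$ with $W_0$ a reflection group and $C$ abelian. The $a_w$ with $w\in W_0$ span an Iwahori--Hecke algebra $\mathcal H_0$, with $T_w\in k^\times a_w$ and with parameters that are powers of $p$ greater than $1$. For $c,c'\in C$, the element $a_c$ normalizes $\mathcal H_0$ and $a_ca_{c'}\in k^\times a_{cc'}$. The whole algebra is $\bigoplus_c\mathcal H_0a_c$.

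\item (See \cite{BC} and \cite[Chapters 8 and 9]{GP}.) The Iwahori--Hecke algebras in (H1) and (H2) are tensor products over their irreducible components, and are split semisimple over $k$. The irreducible characters of a component are rational on the $T_w$, except for those of degree $512$ in type $E_7$ and of degree $4096$ in type $E_8$. These have field $\Q(\sqrt q)$, and their generic degrees are divisible by $\frac12q^{11}(q+1)^7$. Such components occur only if $G$ is of type $E_7(q)$ or $E_8(q)$. The dihedral components of order $12$ and $16$ give no exceptions, because the product of their parameters is a square, respectively twice a square.
\end{enumerate}

\begin{theorem}\label{oddchar}
Let $S$ be a simple group of Lie type in odd characteristic, and let $\psi\in\Irr^+(S)$ with $\delta(\psi)\neq1$. Then $S=E_8(q)$ with $q$ not a square, and $4\mid\psi(1)$.
\end{theorem}
\begin{proof}
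Regard the module $V$ affording $\psi$ as a module for the simply connected group $G$. Since $U$ has odd order, $V$ is the orthogonal sum of $V^U$ and a hyperbolic space. The weights of $T$ on $V^U$ form one $W$-orbit. They are real, since $V^U$ is not hyperbolic.

Let $\theta$ be a weight and $s$ a simple reflection with $s\theta\ne\theta$. Then $\Ind_B^{P_s}\theta$ is irreducible. So $a=e_{s\theta}\dot se_\theta$ satisfies $a^\dagger a\in\Q^\times e_\theta$, and $e_\theta V\approx e_{s\theta}V$. It follows that the number of weights is odd, and that $M=e_\theta V$ has even dimension and $\delta(M)=\delta(V)$.

The module $M$ is simple over $e_\theta kGe_\theta$. For $c\in C$ we have $a_c^\dagger=\pm a_{c^{-1}}$, so $a_c^\dagger a_c\in\Q^\times e_\theta$. After division by square roots of these rational numbers, the $a_c$ are isometries. They generate a finite group $X$ with $X/(X\cap\{\pm1\})\cong C$. For a standard generator of $\mathcal H_0$, the element $T_s^\dagger$ is a multiple of $T_s$ satisfying the same quadratic relation. The parameter is not $1$, so $T_s^\dagger=T_s$.

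Apply Lemma \ref{clifford} to $M$, $\mathcal H_0$ and $X$. Case (ii) is excluded by Corollary \ref{solvable}. Thus $\delta(M)=\delta(M_0)$ for a simple orthogonal $\mathcal H_0$-module $M_0$ of even dimension. Some tensor factor $M_1$ of $M_0$, belonging to an irreducible component, has even dimension. By Lemma \ref{isotypic}, $M_1$ is orthogonal and $\delta(M_1)\ne1$. By Lemma \ref{smallfield}(i), it is one of the irrational modules in (H3).

In type $E_7$, the two modules of dimension $512$ are Galois conjugate. They are also interchanged by the automorphism $T_s\mapsto q-1-T_s$, which corresponds to tensoring with the sign character. So Lemma \ref{smallfield}(ii) excludes them. Hence $W_0$ is of type $E_8$, $\theta=1$, and $q$ is not a square. Finally, $\psi(1)$ is one of the generic degrees in (H3).
\end{proof}

\section{Orthogonal determinants in characteristic 2}
In this section $p=2$ and $\mathbf G$ is of adjoint type. Then $T$ has odd order and all parabolic subgroups have odd index.

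\subsection{The duality complex}
Let $Y$ be a $kG$-module. For $J\subseteq\Delta$ put
\[ C_J(Y):=\bigoplus_{P}Y^{U_P}=R_J(Y^{U_J}),\]
where $P$ runs through the conjugates of $P_J$ and $U_P$ is the unipotent radical of $P$. For $I\subseteq J$, the inclusions $Y^{U_P}\subseteq Y^{U_{P'}}$ for $P\le P'$ define a map $\partial_{IJ}:C_I(Y)\to C_J(Y)$. Averaging over the groups $U_P$ defines a map $\partial_{IJ}^*$ in the opposite direction. The two maps are adjoint for the orthogonal sum of the restrictions of any invariant bilinear or Hermitian form on $Y$.

With the usual signs we obtain a complex $(C(Y),\partial)$, graded by $|J|$. If $Y$ is simple, its homology is concentrated in one degree and is a simple module $Y^\#$, the Alvis--Curtis dual of $Y$. Moreover $Y^{\#\#}\cong Y$. See \cite{DL} and \cite[Chapter 4]{CE}.

\begin{definition}
The \textit{torsion} $t(Y)$ is the product of the non-zero eigenvalues of $\partial^*\partial$ on $C(Y)$. The \textit{support} of a linear character $\lambda$ of $U$ is the set of $a\in\Delta$ such that $\lambda$ is non-trivial on $U_{\Delta\setminus\{a\}}$. We write $Y[I]$ for the sum of the eigenspaces in $Y$ of the linear characters with support $I$.
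\end{definition}

\begin{proposition}\label{torsion}
Let $Y$ be simple. Then $\dim Y^\#\equiv\dim Y[\Delta]\pmod2$. If $Y$ is orthogonal, then so is $Y^\#$, and for the induced form
\[ \delta(Y^\#)=t(Y)\,\delta(Y[\Delta]).\]
\end{proposition}
\begin{proof}
A positive definite Hermitian form on $Y$ shows that
\[ C(Y)=\operatorname{im}\partial\oplus(\ker\partial\cap\ker\partial^*)\oplus\operatorname{im}\partial^*,\]
and the middle summand is $Y^\#$. If $Y$ is orthogonal, this sum is also orthogonal for the bilinear form. The map $\partial:\operatorname{im}\partial^*\to\operatorname{im}\partial$ is bijective, and $(\partial x,\partial y)=(\partial^*\partial x,y)$. Hence $\delta(C(Y))=t(Y)\delta(Y^\#)$.

The indices $[G:P_J]$ are odd, so $\delta(C(Y))=\prod_J\delta(Y^{U_J})$. The group $U_J$ is generated by the $U_{\Delta\setminus\{a\}}$ with $a\notin J$. So a linear character is trivial on $U_J$ exactly when its support lies in $J$, and Corollary \ref{solvable} gives
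\[ \delta(Y^{U_J})=\prod_{I\subseteq J}\delta(Y[I]).\]
Each $I\ne\Delta$ lies in an even number of sets $J$, so $\delta(C(Y))=\delta(Y[\Delta])$. The same count proves the congruence for the dimensions.
\end{proof}

A simple module $Y$ is a constituent of some $R_I\sigma$ with $\sigma$ cuspidal, and so corresponds to a character of the algebra in (H1). We call $Y$ \textit{Hecke rational} if this character is rational on the $T_w$. The character of $Y$ itself may have an arbitrarily large field.

\begin{proposition}\label{rational}
If $Y$ is Hecke rational, then $t(Y)\in\Q$, and $Y^\#$ is Hecke rational.
\end{proposition}
\begin{proof}
\textit{Step 1: rational intertwiners.} Consider all pairs $x=(I,\sigma)$ with $I\subseteq\Delta$ in the $W$-class that defines the Harish-Chandra series of $Y$, and put $Rx:=R_I\sigma$. For $x'=(I',\sigma')$ write $w:x\to x'$ if $w(I)=I'$ and ${}^w\sigma\cong\sigma'$.

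By \cite{HL}, the space $\Hom_G(Rx,Rx')$ has a basis of standard intertwiners $B_w$, $w:x\to x'$, each defined up to a scalar. The product $B_{w'}B_w$ is a multiple of $B_{w'w}$ if the lengths add. If $I\subseteq J$ and $w\in W_J$, then $B_w$ is induced from the corresponding operator for $L_J$. An endomorphism $B_w$ with $w\ne1$ has trace $0$, since its diagonal blocks vanish.

Call $v=w_Jw_I$ \textit{elementary}, where $J=I\cup\{a\}$ and $w_I,w_J$ are the longest elements. The inverse of an elementary element is elementary. Every $w:x\to x'$ is a product of elementary elements with lengths adding. If $v$ is elementary and starts at $x'$, then $\ell(vw)=\ell(w)\pm\ell(v)$. See \cite{BH}.

For elementary $v:x\to x'$ there are two possibilities. If $x\ne x'$, then $R_I^J\sigma$ is simple and $B_v$ is an isomorphism. If $x=x'$, then $R_I^J\sigma$ has two constituents. As $B_v$ has trace $0$, its two eigenvalues are non-zero and have a rational ratio. In particular, all $B_w$ are invertible.

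By (H1), the index character of the Hecke algebra gives a simple module $\rho$ occurring exactly once in each $Rx$. Choose embeddings $f_x:\rho\to Rx$, and scale the operators so that $B_wf_x=f_{x'}$. Then $B_{w'}B_w=B_{w'w}$ whenever the lengths add. For elementary $v$ with $x\ne x'$ we get $B_{v^{-1}}B_v=1$. For $x=x'$ one eigenvalue of $B_v$ is $1$, so $B_v^2\in\Q+\Q B_v$. Therefore the rational spans of the $B_w$ are closed under composition. Also $T_w\in\Q^\times B_w$, because $T_w$ acts on $\rho$ by a non-zero rational number.

\textit{Step 2: rational categories.} For $J\subseteq\Delta$, take the modules $R_I^J\sigma$ for the above pairs with $I\subseteq J$. As morphisms take the rational spans of the $B_w$ with $w\in W_J$. Adjoining direct sums and images of idempotents gives a $\Q$-linear category $\mathcal A_J$ of $kL_J$-modules with
\[ k\otimes_\Q\mathcal A_J(Z,Z')=\Hom_{L_J}(Z,Z').\]
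It is semisimple with finitely many simple objects. All its endomorphisms have rational trace, and $R_I^J$ maps $\mathcal A_I$ to $\mathcal A_J$.

Since $Y$ is Hecke rational, its central idempotent in the Hecke algebra is rational. Hence $Z:=Y^{\oplus m}$ lies in $\mathcal A_\Delta$ for some $m\ge1$. By semisimplicity, the functor $\mathcal A_\Delta(R_J(-),Z)$ on $\mathcal A_J$ is represented by an object $Z_J$ and a morphism $\epsilon_J:R_JZ_J\to Z$. By Mackey's formula, all constituents of $Z^{U_J}$ occur in objects of $\mathcal A_J$. So Frobenius reciprocity identifies $(Z_J,\epsilon_J)$ with $(Z^{U_J},\partial_{J\Delta})$.

For $I\subseteq J$, the universal property gives a unique $\epsilon_{IJ}\in\mathcal A_J(R_I^JZ_I,Z_J)$ with $\epsilon_J\circ R_J(\epsilon_{IJ})=\epsilon_I$. Then $\partial_{IJ}=R_J(\epsilon_{IJ})$ lies in $\mathcal A_\Delta$.

\textit{Step 3: the adjoints.} We have $\partial_{IJ}^*=R_J(\eta_{IJ})$, where $\eta_{IJ}:Z_J\to R_I^JZ_I$ is the averaging map for $L_J$. For $\varphi\in\End_{L_I}(Z_I)$, summing over $P_J/P_I$ gives
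\[ \tr\bigl(\epsilon_{IJ}\circ R_I^J(\varphi)\circ\eta_{IJ}\bigr)=[P_J:P_I]\tr(\varphi).\]
As $\varphi$ runs through $\mathcal A_I(Z_I,Z_I)$, the maps $\epsilon_{IJ}\circ R_I^J(\varphi)$ exhaust $\mathcal A_J(R_I^JZ_I,Z_J)$, and the right-hand side is rational. The trace pairing is non-degenerate, so $\eta_{IJ}$ lies in $\mathcal A_J$.

Thus $C(Z)$, $\partial$ and $\partial^*$ lie in $\mathcal A_\Delta$. All powers of $\partial^*\partial$ have rational trace on $C(Z)$, and hence on $C(Y)$. This gives $t(Y)\in\Q$. The homology $(Y^\#)^{\oplus m}$ also lies in $\mathcal A_\Delta$, so $Y^\#$ is Hecke rational.
\end{proof}

\begin{corollary}\label{fullsupport}
Let $V$ be simple, orthogonal, Hecke rational and of even dimension. Then $V^\#[\Delta]$ has even dimension, and $\delta(V)=\delta(V^\#[\Delta])$.
\end{corollary}

\subsection{The groups $\Sp_{2n}(2)$}
Let $G=G_n=\Sp_{2n}(2)$ with $n\ge3$. Its natural module $E$ has a symplectic basis $e_i,f_i$ of weights $\eps_i,-\eps_i$. Let $x_\alpha$ be the non-trivial root element of the root $\alpha$.

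Let $\lambda_0$ be the linear character of $U$ that is $-1$ on the simple root elements and $1$ on the other root elements. Write $\Wh(Y)$ for its eigenspace in $Y$. A simple module $\pi$ is \textit{generic} if $\Wh(\pi)\ne0$. There are $2^n$ generic modules, one in each Lusztig series. For these, $\dim\Wh(\pi)=1$ and $\dim\pi^\#$ is odd \cite[Chapter 8]{Ca}. They are orthogonal, because all semisimple classes are real and each generic module occurs once in the rational module $\Ind_U^G\lambda_0$.

Let $P_0=N\rtimes\SL_2(2)$ be the minimal parabolic subgroup of the simple root $2\eps_n$, and let $C_3\le\SL_2(2)$ have order $3$. For $a,b\in\F_2$, define a linear character $\lambda_{ab}$ of $N$ by
\begin{gather*}
x_{\eps_i-\eps_{i+1}}\mapsto-1\quad(i\le n-2),\qquad x_{2\eps_{n-1}}\mapsto-1,\\
x_{\eps_{n-1}-\eps_n}\mapsto(-1)^a,\qquad x_{\eps_{n-1}+\eps_n}\mapsto(-1)^b,
\end{gather*}
with value $1$ on the other root elements. The group $\SL_2(2)$ fixes $\lambda_{11}$ and permutes the other three characters transitively. Using superscripts for eigenspaces, define the \textit{Bessel space}
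\[ \Be(Y):=Y^{N,\lambda_{01}}\oplus(Y^{N,\lambda_{11}})^{C_3}.\]

By the commutator relations, $U'$ contains $x_{\eps_{n-1}+\eps_n}x_{2\eps_{n-1}}$ and all non-simple positive root elements other than these two factors. So the linear characters of $U$ with support $\Delta$ are $\lambda_0$ and the two extensions of each of $\lambda_{01}$ and $\lambda_{11}$. The non-trivial eigenspaces of $C_3$ on $Y^{N,\lambda_{11}}$ have equal dimension, and form a hyperbolic pair if $Y$ is orthogonal. Therefore
\begin{equation}\label{split}
\dim Y[\Delta]\equiv\dim\Wh(Y)+\dim\Be(Y)\pmod 2,
\end{equation}
and $\delta(Y[\Delta])=\delta(\Wh(Y))\,\delta(\Be(Y))$ for orthogonal $Y$.

For a $kG_{n-1}$-module $\sigma$, let $R\sigma$ be its Harish-Chandra induction through the stabilizer of a non-zero vector.

\begin{lemma}\label{induced}
We have $\Be(R\sigma)\cong\Be(\sigma)\oplus\Wh(\sigma)\oplus\Wh(\sigma)$. If $\sigma$ is orthogonal, then $\Be(R\sigma)\approx\Be(\sigma)\perp\Wh(\sigma)\perp\Wh(\sigma)$.
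\end{lemma}
\begin{proof}
We apply Mackey's formula, which is an orthogonal decomposition. The $N$-orbits on $E\setminus\{0\}$ are represented by $e_i,f_i$ for $i<n$ and by the three non-zero vectors of $\langle e_n,f_n\rangle$. The orbit of $v$ contributes to the $\lambda_{ab}$-eigenspace only if $\lambda_{ab}$ is trivial on the intersection of $N$ with the unipotent radical of the stabilizer of $v$. This excludes $e_1,\dots,e_{n-1}$ and $f_2,\dots,f_{n-1}$.

The orbit of $f_1$ contributes the $\lambda_{ab}$-eigenspace of $\sigma$, compatibly with $C_3$. The orbit of $e_n$ contributes $\Wh(\sigma)$ if $b=0$, and nothing otherwise. Conjugating by $\SL_2(2)$, we see that two of the last three orbits contribute for $\lambda_{01}$, and none for $\lambda_{11}$.
\end{proof}

\begin{lemma}\label{nonzero}
If $\pi$ is generic, then $\dim\Be(\pi)\ge2$.
\end{lemma}
\begin{proof}
Let $P$ be the Siegel parabolic subgroup. The restriction of $\lambda_0$ to its radical has the mirabolic subgroup as stabilizer in $\GL_n(2)$. The Gelfand--Graev module of the mirabolic subgroup is simple. Hence $\Ind_U^P\lambda_0$ is simple and occurs in $\pi$.

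Let $w\in P$ be the permutation $\eps_1\mapsto\eps_2\mapsto\dots\mapsto\eps_n\mapsto\eps_1$. Then ${}^w\lambda_{00}$ and $\lambda_0$ agree on ${}^wN\cap U$. By Mackey's formula, $\lambda_{00}$ occurs in $\Ind_U^P\lambda_0$, and so $\Be(\pi)\ne0$. Since $\dim\pi^\#$ is odd, Proposition \ref{torsion} and \eqref{split} show that $\dim\Be(\pi)$ is even.
\end{proof}

The next proof adapts to $\F_2$ the familiar calculation of Whittaker models of theta lifts, as in \cite{Fu}.

\begin{proposition}\label{theta}
If $\pi$ is generic, then $\dim\Be(\pi)=2$ and $\delta(\Be(\pi))=1$.
\end{proposition}
\begin{proof}
Let $(D,Q)$ be a non-degenerate quadratic space over $\F_2$ of even dimension and type $\nu=\pm1$. The Weil representation $\Omega_D$ of $G$ is the space of $k$-valued functions of $(u_1,\dots,u_n)\in D^n$, with the following action.
\begin{itemize}
\item $x_{2\eps_i}$ and $x_{\eps_i+\eps_j}$ multiply by $(-1)^{Q(u_i)}$ and $(-1)^{(u_i,u_j)}$.
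\item $x_{\eps_i-\eps_j}$ substitutes $u_j+u_i$ for $u_j$.
\item The reflection in $2\eps_i$ acts as $\nu|D|^{-1/2}$ times the Fourier transform in $u_i$.
\end{itemize}
For a hyperbolic plane, a partial Fourier transform turns this into the permutation module $k[E]$. For an anisotropic plane, it is the restriction of the Weil representation of $\mathrm{GU}_{2n}(2)$ \cite{Ge}. The general case is a tensor product of these. The action is rational, preserves the standard form, and commutes with $\mathrm O(D)$.

Take $\dim D=2n$, and let $H\le\mathrm O(D)$ be the kernel of the Dickson invariant. Choose mutually orthogonal hyperbolic pairs $y_i,z_i$ for $i<n$. Put $D_i:=\langle y_1,z_1,\dots,y_i,z_i\rangle^\perp$, and choose $y_n\in D_{n-1}$ with $Q(y_n)=1$. The Eichler transformations
\[ \tau_{i,d}:u\mapsto u+(u,y_i)d+(u,d)y_i+Q(d)(u,y_i)y_i\qquad(i<n,\ d\in D_i)\]
generate a maximal unipotent subgroup $U_H$ of $H$. The rule $\mu(\tau_{i,d})=(-1)^{(d,y_{i+1})}$ defines a regular character of $U_H$. We calculate the $(\lambda_0,\mu)$-eigenspace of $\Omega_D$ in two ways.

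\textit{First calculation.} Write $u_j=\alpha_jz_1+\beta_jy_1+u_j'$ with $u'_j\in D_1$. The Fourier transform in the $\beta_j$ gives $\Omega_D\cong k[E]\otimes\Omega_{D_1}$. The maps $\tau_{1,d}$ preserve the fibre over each $v\in E$. They act trivially over $0$, and as multiplication by $(-1)^{(u_1',d)}$ over $e_1$. Hence their $\mu$-eigenspace is induced from the stabilizer of $e_1$, acting on the functions supported on $u_1'=y_2$.

This last space is the Weil representation of $G_{n-1}$ for $D_1$. On it, $x_{2\eps_1}$ acts as $(-1)^{Q(y_2)}$, the element $x_{\eps_1+\eps_j}$ multiplies by $(-1)^{(y_2,u_j')}$, and $x_{\eps_1-\eps_j}$ translates $u_j'$ by $y_2$. We repeat the step with $y_2,z_2$. On the fibre over $e_2$, the element $x_{\eps_1-\eps_2}$ then acts as $-1$ and the other elements just listed act trivially. After $n-1$ steps we obtain
\[ \Omega_D^{U_H,\mu}\approx\Ind_{P_0}^G k[D_{n-1}].\]
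On $k[D_{n-1}]$, the element $x_{2\eps_{n-1}}$ acts as $-1$, the element $x_{\eps_{n-1}+\eps_n}$ multiplies by $(-1)^{(y_n,u)}$, and $x_{\eps_{n-1}-\eps_n}$ translates by $y_n$. So each $\lambda_{ab}$ occurs once. The lines for $\lambda_{01}$ and $\lambda_{11}$ are supported on the two vectors $u$ with $(y_n,u)=1$, and $x_{2\eps_n}$ acts on them as $\nu$. Summing over both types of $D$ gives
\begin{equation}\label{X}
\Omega_{+}^{U_H,\mu}\perp\Omega_{-}^{U_H,\mu}\approx\Xi:=\Ind_N^G\lambda_{01}\perp\Ind_{NC_3}^G\lambda_{11}.
\end{equation}
The forms agree up to rational factors, since the four constituents for $P_0$ are absolutely simple, pairwise non-isomorphic and defined over $\Q$.

\textit{Second calculation.} A function in $\Wh(\Omega_D)$ is supported on tuples of mutually orthogonal vectors with $Q(u_i)=0$ for $i<n$ and $Q(u_n)=1$. It changes sign under $u_{i+1}\mapsto u_{i+1}+u_i$, so it vanishes if $u_i=0$ for some $i<n$. By the other substitutions, it vanishes whenever $u_1,\dots,u_{n-1}$ are dependent.

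By Witt's theorem, the remaining tuples form the $\mathrm O(D)$-orbit of $(y_1,\dots,y_n)$. This is also an $H$-orbit, because the transvection in $y_n$ fixes the tuple. The stabilizer in $H$ of its orbit under unitriangular substitutions is $U_H$, which acts through $\mu$. Hence
\[ \Wh(\Omega_D)\approx\Gamma:=\Ind_{U_H}^H\mu.\]
The Gelfand--Graev module $\Gamma$ is multiplicity-free with $2^n$ constituents $\xi$. Identify its $\mu$-eigenspace with $e_\mu kHe_\mu$. This has the basis $e_\xi e_\mu$, where $e_\xi$ is the central idempotent of $\xi$. Basis vectors for $\xi$ and $\xi'$ are perpendicular unless $\xi'=\overline\xi$, and then their product is the rational number $\xi(1)/|H|$.

\textit{Comparison.} Apply $\Wh$ to \eqref{X}. Counting dimensions gives
\[ \sum_{\pi\text{ generic}}\dim\Be(\pi)=2\cdot2^n,\]
so $\dim\Be(\pi)=2$ by Lemma \ref{nonzero}. The central idempotent $e_\pi\in kG$ acts on each of the two modules $\Gamma$ as a self-adjoint $H$-endomorphism. Its image is therefore the sum of a set of constituents closed under complex conjugation. By the second calculation, $\delta(e_\pi\Wh(\Xi))=1$. Schur's orthogonality relations give $e_\pi\Wh(\Xi)\approx\Wh(\pi)\otimes\Be(\pi)$, and this space has determinant $\delta(\Be(\pi))$.
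\end{proof}

\begin{proposition}\label{symplectic}
Let $n\ge4$. Then $\delta(\chi)=1$ for all $\chi\in\Irr^+(\Sp_{2n}(2))$.
\end{proposition}
\begin{proof}
We first find all non-generic constituents of $\Xi$ by counting dimensions. The multiplicity of $\pi$ in $\Xi$ is $\dim\Be(\pi)$, and $\dim\Xi=\frac83[G:U]$. The generic modules account for $2[G:U]$, which leaves $\frac23[G:U]$.

We use Lusztig's Jordan decomposition \cite{Lu}. A semisimple element $s$ of the dual group has centralizer $\Sp_{2j}(2)\times C_s$, where $C_s$ is a product of linear and unitary groups. For a unipotent character $\rho$ of $\Sp_{2j}(2)$, let $\pi_{s,\rho}$ correspond to $\rho\boxtimes\mathrm{St}$. Its dimension is $c_s\rho(1)$, with $c_s$ independent of $\rho$. The generic module of the series is $\pi_{s,\mathrm{St}}$.

The classes with $j\ge1$ correspond bijectively to the semisimple classes for $G_{n-1}$. Let $\sigma_s$ be the associated generic module of $G_{n-1}$. Then
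\[ \dim R\sigma_s=c_s(4^j-1)2^{(j-1)^2},\qquad\sum_s\dim R\sigma_s=[G:U].\]

\textit{Case 1: $j=1$.} Here $R\sigma_s=\pi_{s,\mathrm{St}}\oplus\pi_{s,1}$. Lemma \ref{induced} and Proposition \ref{theta}, applied to $G_n$ and $G_{n-1}$, give
\begin{equation}\label{caseone}
\dim\Be(\pi_{s,1})=2,\qquad\delta(\Be(\pi_{s,1}))=1.
\end{equation}
So $\pi_{s,1}$ contributes $2c_s=\frac23\dim R\sigma_s$ to $\dim\Xi$.

\textit{Case 2: $j\ge2$.} The family of the reflection character consists of four unipotent characters of $\Sp_{2j}(2)$. Their degrees are the odd numbers
\[ d_{ab}=\frac{(2^j+a)(2^{j-1}+b)}{2+ab}\qquad(a,b=\pm1),\]
and their duals $\rho_{ab}$ have degrees $2^{j^2-2j}d_{ab}$, see \cite[\S13.8]{Ca}. The modules $\pi_{s,\rho_{ab}}$ are not generic and have duals of odd dimension. By Proposition \ref{torsion} and \eqref{split}, they occur in $\Xi$ with odd multiplicity. Together they contribute at least
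\[ c_s2^{j^2-2j}\sum_{a,b}d_{ab}=c_s2^{j^2-2j}\cdot\tfrac43(4^j-1)=\tfrac23\dim R\sigma_s.\]

These lower bounds add up to $\frac23[G:U]$, so $\Xi$ has no further constituents.

Now let $V$ afford $\chi$, and put $\pi=V^\#$. This is not generic, since $\dim V$ is even. By (H3) and Corollary \ref{fullsupport}, $\Be(\pi)$ has even dimension and $\delta(V)=\delta(\Be(\pi))$. Hence $\Be(\pi)=0$, or $\pi$ is as in \eqref{caseone}. In both cases $\delta(V)=1$.
\end{proof}

\subsection{The general case}
\begin{theorem}\label{evenchar}
Let $S$ be a simple group of Lie type in characteristic $2$, and let $\psi\in\Irr^+(S)$ with $\delta(\psi)\ne1$. Then $S$ is $E_7(q)$ or $E_8(q)$ with $q$ not a square, and $4\mid\psi(1)$.
\end{theorem}
\begin{proof}
The groups $\Sp_{2n}(2)'$, $F_4(2)$, ${}^2F_4(2)'$ and $G_2(2)'\cong\mathrm{SU}_3(3)$ are excluded by Lemma \ref{easy}, Proposition \ref{symplectic} and Theorem \ref{oddchar}.

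In all other cases, $S$ is normal of odd index in the adjoint group $G$. All constituents of $\Ind_S^G\psi$ have even degree, and its induced form has determinant $\delta(\psi)$. By Lemma \ref{isotypic}, some orthogonal constituent $V$ has $\delta(V)\ne1$.

For these groups, the linear characters of $U$ factor through the product of the simple root subgroups \cite{How}. So the characters with support $\Delta$ are the regular ones. They form a single orbit under $T$, which has odd order, and the Gelfand--Graev module is multiplicity-free \cite[\S8.1]{Ca}. Hence $\dim V^\#[\Delta]$ is zero or odd. By Proposition \ref{torsion} it is zero.

Corollary \ref{fullsupport} now shows that $V$ is not Hecke rational. By (H3), $G=S$ is one of the stated groups, and $\psi(1)=\dim V$ is a multiple of a generic degree divisible by $q^{11}/2$.
\end{proof}

\section{Orthogonal determinants of $E_7(q)$ and $E_8(q)$}
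For defect one, the following lemma is essentially contained in \cite{NP}.

\begin{lemma}\label{tree}
Let $\ell$ be an odd prime, and let $G$ have a cyclic Sylow $\ell$-subgroup of order $\ell^a$. Let $\chi\in\Irr^+(G)$ and $\chi'$ be real non-exceptional characters, joined in the Brauer tree of the principal block by the simple module $M$. Then the valuation of $\det(\chi)$ at the prime above $\ell$ defining the tree is congruent to $a\dim M$ modulo $2$.
\end{lemma}
\begin{proof}
Work over a sufficiently large unramified extension $\mathcal O$ of $\mathbb Z_\ell$. The projective cover $\Pi$ of $M$ is a self-dual lattice in $V\oplus V'$, where $V,V'$ afford $\chi,\chi'$. Let $L$ be its projection to $V$, and $L_0=\Pi\cap V$. Self-duality gives $L_0\cong L^*$. So $L_0$ is a scalar multiple of the dual lattice of $L$ under the invariant form. Since $\dim V$ is even, the required valuation has the parity of the $\mathcal O$-length of $L/L_0$.

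The composition factors of $L/L_0$ are common to $\chi$ and $\chi'$, so they are all isomorphic to $M$. The order $\End(\Pi)\subseteq\mathcal O\times\mathcal O$ is self-dual for the form $(x,y)\mapsto(\chi(1)x+\chi'(1)y)/|G|$, and both degrees are prime to $\ell$. Hence it is defined by $x\equiv y\pmod{\ell^a}$. Thus $\Hom(\Pi,L/L_0)\cong\mathcal O/\ell^a$, and $M$ occurs $a$ times.
\end{proof}

\begin{theorem}\label{exceptions}
Let $G=E_8(q)$ with $q$ not a square, or $G=E_7(q)$ with $q$ an odd power of $2$. Let $\chi$ be the unipotent character $\phi_{4096,11}$, respectively $\phi_{512,11}$. Then $\Q(\chi)(\sqrt{\det(\chi)})$ is not Galois over $\Q$. In particular, $\chi$ is not root cyclotomic.
\end{theorem}
\begin{proof}
The character $\chi$ is realized over its field $K=\Q(\sqrt q)$. Its Galois conjugate $\chi^\gamma$ is $\phi_{4096,12}$, respectively $\phi_{512,12}$ \cite{BC}. It suffices to find a prime at which $\det(\chi)\det(\chi^\gamma)$ has odd valuation.

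Put $m=15$ for $E_8$ and $m=9$ for $E_7$. We claim that $\Phi_m(q)$ is not a square. The number $\Phi_9(q)$ lies strictly between $q^6$ and $(q^3+1)^2$. For $q\ge11$ and $g=16q^4-8q^3-2q^2+7q$, we have
\begin{align*}
(g-4)^2-256\,\Phi_{15}(q)&=20q^4-220q^3+65q^2+200q-240>0,\\
256\,\Phi_{15}(q)-(g-5)^2&=12q^4+204q^3-69q^2-186q+231>0.
\end{align*}
For $q=2,3,5,7,8$, the values of $\Phi_{15}(q)$ are $151$, $4561$, $315121$, $4956001$ and $14709241$. None is a square.

Choose a prime $\ell$ dividing $\Phi_m(q)$ to an odd power $a$. For our values of $q$, the number $\Phi_m(q)$ is prime to $2m$. So $q$ has order $m$ modulo $\ell$, and the Sylow $\ell$-subgroups of $G$ are cyclic of order $\ell^a$. The Brauer trees of the principal blocks are given in \cite{Cr1,CDR}. Read from its two ends, the real stem begins with
\[
\begin{array}{lll}
E_8:&\phi_{1,0},\ \phi_{84,4},\ \phi_{1344,8},\ \chi_1,\quad&\phi_{8,1},\ \phi_{112,3},\ \phi_{1400,7},\ \chi_2,\\[2pt]
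E_7:&\phi_{1,0},\ \phi_{35,4},\ \phi_{280,8},\ \chi_1,&\phi_{7,1},\ \phi_{56,3},\ \phi_{315,7},\ \chi_2,
\end{array}
\]
where $\{\chi_1,\chi_2\}=\{\chi,\chi^\gamma\}$.

All displayed characters except $\phi_{1,0}$ have even degree. For even $q$ this is read off from the generic degrees. For odd $q$, the degree of $\phi_{d,b}$ has the parity of the dimension $d$ of its $U$-fixed space. Edges off the real stem come in complex conjugate pairs. Hence the edge preceding $\chi_1$ has odd dimension, and the edge preceding $\chi_2$ has even dimension. Lemma \ref{tree} completes the proof.
\end{proof}

Recall from \cite{NP} that $\det(\chi)$ has even valuation at every prime not dividing $|G|$.

\begin{corollary}\label{infinite}
The classes $\delta(\phi_{4096,11})$ of the groups $E_8(p)$, $p$ prime, generate an infinite subgroup of $k^\times/(k^\times)^2$. So no finite extension of $k$ contains the square roots of all orthogonal determinants.
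\end{corollary}
\begin{proof}
By Dirichlet's theorem, choose inductively primes $\ell_i\equiv1\pmod{15}$ and $p_i$ such that $\ell_i$ divides $\Phi_{15}(p_i)$ exactly once and divides no $|E_8(p_j)|$ with $j<i$. Let $d_i$ represent the determinant for $E_8(p_i)$.

Suppose that a product $d$ of distinct $d_j$, with largest index $i$, is a square in $k$. Put $K=\Q(\sqrt{p_1},\dots,\sqrt{p_i})$. Then $K(\sqrt d)$ is Galois over $\Q$, so $d^\gamma/d$ is a square in $K$ for all $\gamma\in\mathrm{Gal}(K/\Q)$. If $\gamma$ moves $\sqrt{p_i}$, the preceding proof shows that $d^\gamma/d$ has odd valuation above $\ell_i$, which is unramified in $K$. This is a contradiction.
\end{proof}

\section{On a conjecture by David Craven}
We now collect the results for arbitrary finite groups.

\begin{theorem}\label{main}
Let $G$ be a finite group, and suppose that $\chi\in\Irr^+(G)$ is not root cyclotomic. Then $G$ has a composition factor in $\mathcal X$. Moreover, $\delta(\chi)=\delta(\psi)$ for some section $S\in\mathcal X$ of $G$ and some $\psi\in\Irr^+(S)$ with $\chi(1)/\psi(1)$ odd.
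\end{theorem}
\begin{proof}
Take $S$ and $\psi$ as in Proposition \ref{reduction}. By the classification of finite simple groups, Lemma \ref{easy} and Theorems \ref{oddchar} and \ref{evenchar}, we have $S\in\mathcal X$. Lemma \ref{oddindex} then gives a composition factor of $G$ in $\mathcal X$.
\end{proof}

The determinant is the only obstruction to an orthogonal version of Brauer's theorem.

\begin{theorem}\label{brauer}
Let $G$ be a finite group of exponent $e$. The following are equivalent.
\begin{enumerate}
\item Every $\chi\in\Irr^+(G)$ is root cyclotomic.
\item For some $b$, every real representation of $G$ can be written by orthogonal matrices over $\Q(\cos(2\pi/(2^be)))$.
\item Every real representation of $G$ can be written by orthogonal matrices over some real cyclotomic field.
\end{enumerate}
These conditions hold if $G$ has no composition factor in $\mathcal X$. A non-sporadic simple group satisfies them if and only if it is not in $\mathcal X$.
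\end{theorem}
\begin{proof}
Clearly (ii) implies (iii), and (iii) implies (i). The last two statements follow from Theorems \ref{main} and \ref{exceptions}.

Assume (i), and let $F$ be the union of the fields in (ii) over all $b$. Every irreducible real representation has a model over $F$. This follows from \cite{Pa} in the absolutely irreducible case, and by restriction of scalars from $F(\sqrt{-1})$ otherwise. We claim that it has a totally positive definite invariant form whose determinant is a square in $F$.

If the representation is not absolutely irreducible, take the trace of a totally definite Hermitian form over $F(\sqrt{-1})$. Otherwise, average the standard form over $G$. In odd degree, multiply this form by its determinant. In even degree, $\Q(\chi)(\sqrt{\det(\chi)})$ is real, abelian and unramified at the primes not dividing $2e$. Every abelian field unramified at these primes generates an extension of odd degree of $F(\sqrt{-1})$. Hence $\sqrt{\det(\chi)}\in F$, and the claim follows.

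The form is defined, with square determinant, over a number field in $F$. Its Hasse invariant is non-trivial at only finitely many places, all of them finite. It becomes trivial over a larger number field in $F$, since every finite place has local degree divisible by arbitrarily large powers of $2$ in this tower. By the Hasse--Minkowski theorem, the form then has an orthonormal basis.
\end{proof}

\begin{conjecture}[Craven \cite{Cr2}]\label{conj}
Let $G$ be a finite group and $\chi\in\Irr^+(G)$ with $\chi(1)\equiv2\pmod4$. Then $\chi$ is root cyclotomic.
\end{conjecture}

\begin{theorem}\label{craven}
Conjecture \ref{conj} holds for every finite group without sporadic composition factors. It holds for all finite groups if and only if it holds for the sporadic simple groups.
\end{theorem}
\begin{proof}
Let $\chi$ be a counterexample, and take $S$ and $\psi$ as in Proposition \ref{reduction}. Then $\psi(1)\equiv2\pmod4$, so $\psi$ is again a counterexample. By Lemma \ref{easy} and Theorems \ref{oddchar} and \ref{evenchar}, the group $S$ is sporadic. By Lemma \ref{oddindex}, $G$ has a sporadic composition factor.
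\end{proof}

\begin{remark}
By \cite{Atlas}, all real irreducible characters of the Mathieu groups, the Conway groups, $HS$, $McL$, $Th$ and the Monster are rational. What remains of Conjecture \ref{conj} is therefore the finite set of irrational characters of degree $\equiv2\pmod4$ in $\Irr^+(S)$ for the other fourteen sporadic groups $S$.
\end{remark}

\end{document}
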